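# Fixed subgroups and JSJ decompositions in the free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give algorithms deciding whether a finitely generated subgroup of a free group is the fixed subgroup of an automorphism, or of an endomorphism. They rest on a description of minimal fixed subgroups in terms of relative JSJ decompositions.

## 1. Introduction

This paper is about recognizing the subgroups of the free group $F_n$ that have the form $\operatorname{Fix}(\varphi)=\{g:\varphi(g)=g\}$.

Stallings [St] asked which subgroups arise in this way from an automorphism. Strong necessary conditions are known. Bestvina and Handel [BH] showed that such a subgroup has rank at most $n$, and Martino and Ventura [MV2] gave a structural description, which stops short of a characterization. The algorithmic form of the question is Problem (F1)(b) in the list of Baumslag, Myasnikov and Shpilrain [BMS]. Together with its analogue for endomorphisms, it is also Problem 2 of Ventura [Ve].

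The closest earlier result is Ventura's algorithm [Ve], which decides whether a subgroup is the common fixed subgroup of a *family* of automorphisms, or of endomorphisms. Martino and Ventura conjectured that a family can always be replaced by a single map. They proved this for families of automorphisms whose fixed subgroup has rank $n$ [MV1], and Martino proved it for automorphisms of $F_3$ [Ma]. In those cases Ventura's algorithm answers the question. Our first result answers it in general, without going through the conjecture.

**Theorem 1.** *There is an algorithm which, given $n$ and a finite generating set of a subgroup $H\le F_n$, decides whether $H=\operatorname{Fix}(\varphi)$ for some automorphism $\varphi$ of $F_n$, and finds one if so. The same holds for endomorphisms.*

A basis of $\operatorname{Fix}(\varphi)$ can be computed from an automorphism $\varphi$ [BM, FH]. The difficulty is therefore to know when to stop searching through the group $\operatorname{Aut}_H(F_n)$ of automorphisms fixing $H$ pointwise. Our second result says that finitely many candidates suffice.

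**Theorem 2.** *Let $H\le F_n$ be finitely generated. There are $\psi_1,\dots,\psi_m\in\operatorname{Aut}_H(F_n)$, computable from generators of $H$, with the following property. For every $\varphi\in\operatorname{Aut}_H(F_n)$ there are $j$ and $\tau\in\operatorname{Aut}_H(F_n)$ such that*
$$\tau(\operatorname{Fix}(\psi_j))\le \operatorname{Fix}(\varphi).$$

Thus the minimal fixed subgroups containing $H$ fall into finitely many orbits. Theorem 6.3 describes them, for any torsion-free hyperbolic group that is freely indecomposable relative to a non-abelian $H$. This gives a criterion answering Stallings' question.

The method comes from the work of Perin and Sklinos on forking [PS]. They read $\operatorname{Aut}_H(F_n)$, up to finite index, from the JSJ tree relative to $H$. To move an element, they follow its path from the base vertex, using Dehn twists where the path crosses a cyclic vertex and the curve complex where it crosses a surface. We use these two motions to destroy fixed points.

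For our problem it is not enough to work up to finite index, and something new happens in the other cosets. An automorphism may invert a cyclic vertex group. Twisting there then displaces fixed points without destroying them. We show that this is the only additional obstruction, and that it depends on the twist only modulo 2.

Section 2 collects background on fixed subgroups. Section 3 sets up the JSJ tree and twist coordinates, and Section 4 identifies the fixed points that survive twisting. Section 5 contains a lemma on the curve complex, which Section 6 uses to remove all other fixed points. Theorems 1 and 2 are proved in Section 7. We end with examples and remarks.

## 2. Background on fixed subgroups

Automorphisms act on the left. For subgroups $H\le K$ of a free group, $K$ is an *algebraic extension* of $H$ if $H$ lies in no proper free factor of $K$. Membership in finitely generated subgroups of $F_n$ is decidable. We also use the following results.

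**Fact 2.1.** *Let $H\le F_n$ be given by finitely many generators.*

1. *(McCool [Mc]; see [Ve, §3].) The group $\operatorname{Aut}_H(F_n)$ has a computable finite generating set.*
2. *([BM], [FH].) A basis of $\operatorname{Fix}(\varphi)$ is computable from $\varphi\in\operatorname{Aut}(F_n)$.*
3. *(Takahasi; see [MVW].) The subgroup $H$ has finitely many algebraic extensions. They are finitely generated and computable, as is the smallest free factor of $F_n$ containing $H$.*
4. *([MVW, Proposition 4.6].) One can decide whether $H$ is a retract of $F_n$, and find a retraction if so.*

**Fact 2.2** ([IT], [Tu]). *If $\theta$ is an endomorphism of $F_n$, then $\bigcap_i\theta^i(F_n)$ is a retract of $F_n$ on which $\theta$ restricts to an automorphism.*

The next reduction is the one Ventura uses for families [Ve].

**Lemma 2.3.** *A subgroup $H$ is the fixed subgroup of an endomorphism of $F_n$ if and only if it is the fixed subgroup of an automorphism of some retract $R$ of $F_n$ that is an algebraic extension of $H$.*

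*Proof.* Suppose $H=\operatorname{Fix}(\theta)$. Let $R$ be the smallest free factor of $\bigcap_i\theta^i(F_n)$ containing $H$. It is an algebraic extension of $H$. By Fact 2.2 it is a retract of $F_n$, and $\theta$ restricts to an automorphism of it.

Conversely, if $r:F_n\to R$ is a retraction and $\varphi\in\operatorname{Aut}(R)$, then $\operatorname{Fix}(\varphi\circ r)=\operatorname{Fix}(\varphi)$. ∎

**Lemma 2.4.** *It suffices to prove Theorem 2 when $H$ is non-abelian and lies in no proper free factor.*

*Proof.* If $H$ is trivial, take for $\psi_1$ the automorphism inverting every basis letter. It fixes only $1$. If $H=\langle h\rangle\ne1$, take conjugation by $h$. Its fixed subgroup is the maximal cyclic subgroup containing $h$, which is fixed by every automorphism fixing $h$.

Otherwise compute a decomposition $F_n=F*F'$, where $F$ is the smallest free factor containing $H$. Every $\varphi\in\operatorname{Aut}_H(F_n)$ preserves $F$, and $\operatorname{Fix}(\varphi|_F)\le\operatorname{Fix}(\varphi)$. Given a list $(\psi_j)$ for $F$, extend each $\psi_j$ by inverting a basis of $F'$. By normal forms this does not change its fixed subgroup. Extend each $\tau$ by the identity on $F'$. ∎

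## 3. JSJ decompositions and twists

In Sections 3–6, $G$ is a torsion-free hyperbolic group, freely indecomposable relative to a finitely generated non-abelian subgroup $H$. We put $\Gamma=\operatorname{Aut}_H(G)$. Roots are unique in $G$, and non-abelian subgroups have trivial centralizer.

### 3.1. The tree

Let $T_c$ be the tree of cylinders of the cyclic JSJ deformation space of $G$ relative to $H$. It may be a point.

**Fact 3.1** ([GL1, Theorem 2], [GL2]; see [PS, §4.1]). *The $G$-tree $T_c$ has finitely many orbits of edges, with infinite cyclic stabilizers. Moreover:*

1. *Each edge joins a Z-type vertex, whose stabilizer is cyclic, to a vertex with finitely generated non-abelian stabilizer. At a vertex of the second kind, distinct edges have trivially intersecting stabilizers.*
2. *The group $H$ fixes a unique vertex $v$. The group $\Gamma$ acts on the tree, fixing $v$, with $\varphi(gx)=\varphi(g)\varphi(x)$.*
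3. *A vertex stabilizer is either elliptic in every cyclic splitting of $G$ relative to $H$, as $G_v$ is, or it is flexible. A flexible stabilizer is the fundamental group of a compact hyperbolic surface with non-empty boundary. Its maximal boundary subgroups are its maximal cyclic subgroups that contain the stabilizer of an incident edge.*

**Fact 3.2** (Rips–Sela [RS]; see [PS, §4.5]). *The Dehn twists fixing $H$, about one-edge cyclic splittings in which $H$ is elliptic, generate a finite index subgroup of $\Gamma$.*

For a compact hyperbolic surface $\Sigma$ with boundary, let $\operatorname{Map}(\Sigma)$ be the group of isotopy classes of all its homeomorphisms. We identify it with the group of outer automorphisms of $\pi_1\Sigma$ that permute the conjugacy classes of maximal boundary subgroups.

Call $\Sigma$ *large* if it is a one-holed torus or $\chi(\Sigma)\le-2$. There are three other surfaces, which we treat as in [GL2]. The pair of pants and the two-holed projective plane have finite $\operatorname{Map}(\Sigma)$. The one-holed Klein bottle has a unique two-sided simple closed geodesic in its interior, and cutting along it gives a pair of pants.

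Refine $T_c$ along this geodesic at every flexible Klein bottle vertex, and subdivide each new edge by a Z-type vertex. Call the result $T$. Property (1) of Fact 3.1 still holds. So does (2), because the geodesic is unique.

A vertex of $T$ is of *surface type* if it is a flexible vertex of $T_c$ with large surface. All remaining vertices with non-abelian stabilizer are called *rigid*. The three types are preserved by $G$ and $\Gamma$, and $v$ is rigid.

For a vertex $x$ that is not of Z-type, let $\Gamma^x$ be the finite index subgroup of $\Gamma$ preserving the orbit $Gx$. An element of $\Gamma^x$ preserves $G_x$ after composition with a conjugation. This defines a homomorphism $\rho_x:\Gamma^x\to\operatorname{Out}(G_x)$. If $x$ carries a surface $\Sigma$, the image lies in $\operatorname{Map}(\Sigma)$, by Fact 3.1(3).

**Lemma 3.3.** *Let $\Gamma_0$ consist of the elements of $\Gamma$ that agree, on each rigid vertex stabilizer, with conjugation by some element of $G$. Then $\Gamma_0$ is a normal subgroup of finite index.*

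*Proof.* For a single rigid vertex $x$, the condition defines the subgroup $\ker\rho_x$, which depends only on the orbit $Gx$. If $G_x$ is elliptic in every cyclic splitting relative to $H$, this subgroup contains the Dehn twists of Fact 3.2, so it has finite index. Otherwise $x$ carries a surface with finite $\operatorname{Map}(\Sigma)$, and again the index is finite. There are finitely many orbits of rigid vertices, and $\Gamma$ permutes them. ∎

### 3.2. Twist coordinates

We now measure how much an element of $\Gamma_0$ twists around a Z-type vertex. These are coordinates for the usual group of twists [Le], defined on the tree so that the action of all of $\Gamma$ is visible.

For $\tau\in\Gamma_0$ and a rigid vertex $x$, let $c_x(\tau)$ be the unique element of $G$ such that
$$\tau(h)=c_x(\tau)\,h\,c_x(\tau)^{-1}\qquad(h\in G_x).$$
We have $c_v(\tau)=1$, since this element centralizes $H$. For $\sigma,\tau\in\Gamma_0$, $g\in G$ and $\varphi\in\Gamma$, uniqueness gives
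$$c_x(\tau\sigma)=\tau(c_x(\sigma))\,c_x(\tau),\qquad c_{gx}(\tau)=\tau(g)\,c_x(\tau)\,g^{-1},\qquad c_{\varphi x}(\varphi\tau\varphi^{-1})=\varphi(c_x(\tau)).\tag{1}$$

The vertices $\tau(x)$ and $c_x(\tau)x$ have the same non-abelian stabilizer, so they are equal. By Fact 3.1(1), it follows that
$$\tau(e)=c_x(\tau)\,e\quad\text{for every edge } e \text{ at } x.\tag{2}$$
If $z$ is a neighbour of $x$, uniqueness of roots shows that $\tau$ is conjugation by $c_x(\tau)$ on $G_z$ as well.

A *passage* is a segment $(x,z,y)$ of length two in $T$ with $x$ and $y$ rigid. By (2), $c_x(\tau)z=\tau(z)=c_y(\tau)z$. We may therefore define
$$t_{xy}(\tau)=c_x(\tau)^{-1}c_y(\tau)\in G_z.$$

**Lemma 3.4.** *The map $t_{xy}:\Gamma_0\to G_z$ is a homomorphism. For $g\in G$ and $\varphi\in\Gamma$,*
$$t_{gx,gy}(\tau)=g\,t_{xy}(\tau)\,g^{-1},\qquad t_{\varphi x,\varphi y}(\varphi\tau\varphi^{-1})=\varphi(t_{xy}(\tau)).$$

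*Proof.* The displayed formulas follow from (1). Since $\tau$ is conjugation by $c_x(\tau)$ on the abelian group $G_z$, (1) also gives
$$t_{xy}(\tau\sigma)=c_x(\tau)^{-1}\,\tau(t_{xy}(\sigma))\,c_y(\tau)=t_{xy}(\sigma)\,t_{xy}(\tau).\qquad∎$$

A passage is *active* if $t_{xy}$ is non-trivial. Let $L$ be the set of non-zero homomorphisms $\Gamma_0\to\mathbb Z$ obtained by composing some $t_{xy}$ with an isomorphism $G_z\to\mathbb Z$. Each Z-type vertex has finite valence, because there are finitely many orbits of edges and the incident edge stabilizers have finite index in its stabilizer. So there are finitely many orbits of passages, and $L$ is finite.

Let $W$ be the set of $g\in G$ such that $[v,gv]$ contains no surface type vertex. It is the stabilizer of the component containing $v$ of the complement of the surface type vertices. Hence $W$ is a $\Gamma$-invariant subgroup containing $H$. It is finitely generated, being the fundamental group of a finite graph of finitely generated groups.

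**Lemma 3.5.** *Let $g\in W$, write $[v,gv]=(x_0,z_1,x_1,\dots,z_l,x_l)$, and put $t_i=t_{x_{i-1}x_i}$. For $\tau\in\Gamma_0$,*
$$\tau(g)=t_1(\tau)\cdots t_l(\tau)\,g.$$
*Moreover, $\tau(g)=g$ if and only if $t_i(\tau)=1$ for all $i$.*

*Proof.* The product telescopes to $c_v(\tau)^{-1}c_{gv}(\tau)$, which equals $\tau(g)g^{-1}$ by (1).

Suppose $\tau(g)=g$. Then $c_{x_0}(\tau)=c_{x_l}(\tau)=1$, and $\tau$ fixes $[v,gv]$ pointwise. For $0<i<l$, formula (2) shows that $c_{x_i}(\tau)$ fixes two distinct edges at $x_i$, so it is trivial too. Thus every $t_i(\tau)$ is trivial. The converse is clear. ∎

Let $A$ be the image of $\Gamma_0$ in $\operatorname{Aut}(W)$. Applying Lemma 3.5 to finitely many generators of $W$ embeds $A$ in a finite product of infinite cyclic groups. Therefore
$$\Gamma_1=\{\theta\in\Gamma_0:\ \theta|_W=\tau^2|_W\text{ for some }\tau\in\Gamma_0\}$$
is a finite index subgroup of $\Gamma$.

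### 3.3. Surface automorphisms

**Lemma 3.6.** *Let $s$ be a surface type vertex with surface $\Sigma$, and let $p$ be a homeomorphism of $\Sigma$ that is the identity on $\partial\Sigma$. There is $\sigma\in\Gamma_0$, preserving each orbit of surface type vertices, such that:*

- $\rho_s(\sigma)=[p]$;
- $\rho_{s'}(\sigma)=1$ *for every surface type vertex $s'\notin Gs$;*
- $\lambda(\sigma)=0$ *for every $\lambda\in L$.*

*Proof.* Realize $T/G$ as a graph of spaces, with vertex space $\Sigma$ at the image of $s$ and the incident edge spaces attached to $\partial\Sigma$. Put the base point in the space of $v$. Extend $p$ by the identity, and let $\sigma$ be the induced automorphism of $G$.

Then $\sigma$ fixes $G_v$ pointwise, and $\rho_s(\sigma)=[p]$. On the stabilizer of each component of $T\setminus Gs$, it agrees with a single conjugation. This gives $\sigma\in\Gamma_0$ and the second property. The ends $x,y$ of any passage lie in one component, so $c_x(\sigma)=c_y(\sigma)$, which gives the third. ∎

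## 4. Persistent fixed points

**Definition 4.1.** The *persistent subgroup* of $\varphi\in\Gamma$ is
$$P(\varphi)=\{g\in W:\ \varphi\tau(g)=\tau^{-1}(g)\text{ for all }\tau\in\Gamma_0\}.$$

It contains $H$, and taking $\tau=1$ shows that $P(\varphi)\le\operatorname{Fix}(\varphi)$.

If $\varphi$ fixes $g$, it fixes $[v,gv]$ pointwise. It therefore acts by the identity or by inversion on the stabilizer of each Z-type vertex of this segment. This lets us read $P(\varphi)$ from the tree.

**Lemma 4.2.** *An element $g\in\operatorname{Fix}(\varphi)$ lies in $P(\varphi)$ if and only if $[v,gv]$ contains no surface type vertex and $\varphi$ inverts $G_z$ for every active passage $(x,z,y)$ in $[v,gv]$.*

*Proof.* We may assume $g\in W$, and we use the notation of Lemma 3.5. Suppose the condition holds. Then $\varphi(t_i(\tau))=t_i(\tau^{-1})$ for all $i$ and $\tau$, so
$$\varphi\tau(g)=t_1(\tau^{-1})\cdots t_l(\tau^{-1})\,g=\tau^{-1}(g).$$

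Conversely, let $g\in P(\varphi)$ and $\tau\in\Gamma_0$. The element $\tau\cdot\varphi\tau\varphi^{-1}$ of $\Gamma_0$ fixes $g$. Lemmas 3.5 and 3.4 give $t_i(\tau)\,\varphi(t_i(\tau))=1$ for all $i$. Hence $\varphi$ inverts $G_{z_i}$ whenever $t_i$ is non-trivial. ∎

**Proposition 4.3.** *For $\varphi\in\Gamma$ and $\theta\in\Gamma_1$, there is $\tau\in\Gamma_0$ such that $P(\theta\varphi)=\tau(P(\varphi))$.*

*Proof.* Choose $\tau$ with $\theta|_W=\tau^2|_W$. Let $g\in P(\varphi)$ and $\sigma\in\Gamma_0$. Since $A$ is abelian,
$$\theta\varphi\sigma(\tau g)=\tau^2(\sigma\tau)^{-1}(g)=\sigma^{-1}(\tau g).$$
So $\tau(P(\varphi))\le P(\theta\varphi)$. The same argument applied to $\theta\varphi$, $\theta^{-1}$ and $\tau^{-1}$ gives the reverse inclusion. ∎

## 5. The curve complex

Let $\Sigma$ be a large surface. Let $\mathcal C$ be the curve complex of $\Sigma$, or of its orientation cover if $\Sigma$ is non-orientable. For the one-holed torus and the four-holed sphere we use the Farey graph. The group $\operatorname{Map}(\Sigma)$ acts on $\mathcal C$, through orientation-preserving lifts in the non-orientable case.

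**Fact 5.1** ([MM], [Th], [Pe]). *The complex $\mathcal C$ is Gromov hyperbolic, and the loxodromic elements of $\operatorname{Map}(\Sigma)$ are the pseudo-Anosov classes. There are two such classes with disjoint pairs of fixed points in $\partial\mathcal C$. A pseudo-Anosov class has no periodic conjugacy classes in $\pi_1\Sigma$ other than those of elements of boundary subgroups.*

The next lemma is a standard consequence.

**Lemma 5.2.** *For every $f\in\operatorname{Map}(\Sigma)$ there is a homeomorphism $p$, equal to the identity on $\partial\Sigma$, such that $[p]^Nf$ is pseudo-Anosov for all large $N$.*

*Proof.* Write $r^+$ and $r^-$ for the attracting and repelling points of a loxodromic element $r$. We first find one with $f(r^+)\ne r^-$.

Take loxodromic elements $a,b$ with disjoint pairs of fixed points. For large $j$, the element $r_j=a^jb^j$ is loxodromic, with $r_j^+\to a^+$ and $r_j^-\to b^-$. If $f(r_j^+)=r_j^-$ for all large $j$, then $f(a^+)=b^-\ne a^-$. So we can take $r$ to be either $a$ or some $r_j$.

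After passing to a power, $r=[p]$ with $p$ the identity on $\partial\Sigma$. Fix $o\in\mathcal C$ and put $u_N=r^Nf$. Then $u_No\to r^+$ and $u_N^{-1}o\to f^{-1}(r^-)\ne r^+$. Hence the Gromov products $(u_No\mid u_N^{-1}o)_o$ stay bounded, while $d(o,u_No)\to\infty$. In a hyperbolic space this implies that $u_N$ is loxodromic for large $N$. ∎

## 6. Minimal fixed subgroups

We now show that all fixed points outside the persistent subgroup can be removed at once.

Put $k=[\Gamma:\Gamma_0]$, so that $\psi^k\in\Gamma_0$ for all $\psi\in\Gamma$. Call $\lambda\in L$ *$\psi$-invariant* if $\lambda(\psi\tau\psi^{-1})=\lambda(\tau)$ for all $\tau\in\Gamma_0$. This depends only on the coset $\Gamma_0\psi$.

**Lemma 6.1.** *Suppose that $\psi\in\Gamma$ satisfies:*

- *(a) $\lambda(\psi^k)\ne0$ for every $\psi$-invariant $\lambda\in L$;*
- *(b) $\rho_s(\psi)$ is pseudo-Anosov for every surface type vertex $s$ with $\psi\in\Gamma^s$.*

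*Then $\operatorname{Fix}(\psi)=P(\psi)$.*

*Proof.* Let $g\in\operatorname{Fix}(\psi)$, so that $\psi$ fixes $[v,gv]$ pointwise. We check the two conditions of Lemma 4.2.

Suppose the segment contains a surface type vertex $s$. Its endpoints are rigid, so it contains two edges $e,e'$ at $s$. The automorphism $\psi^2$ fixes the cyclic groups $G_e$ and $G_{e'}$ pointwise. They intersect trivially, so they generate a non-abelian subgroup of the free group $G_s$. Such a subgroup contains an element lying in no boundary subgroup. This contradicts (b) and Fact 5.1. Hence $g\in W$.

Now suppose that $\psi$ acts trivially on $G_z$ for an active passage $(x,z,y)$ in the segment. By Lemma 3.4, an element of $L$ obtained from $t_{xy}$ is $\psi$-invariant. So $t_{xy}(\psi^k)\ne1$ by (a). But $\psi^k$ fixes $g$, contradicting Lemma 3.5. ∎

**Proposition 6.2.** *Let $\Gamma'$ be any finite index subgroup of $\Gamma_0$. Every coset $\Gamma'\varphi$ in $\Gamma$ contains an element $\psi$ with $\operatorname{Fix}(\psi)=P(\psi)$.*

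*Proof.* We first arrange (a). For $\theta\in\Gamma_0$ we have
$$(\theta\varphi)^k=\theta\,(\varphi\theta\varphi^{-1})\cdots(\varphi^{k-1}\theta\varphi^{1-k})\,\varphi^k.$$
So every $\varphi$-invariant $\lambda\in L$ satisfies
$$\lambda\big((\theta\varphi)^k\big)=k\,\lambda(\theta)+\lambda(\varphi^k).\tag{3}$$

No $\lambda\in L$ vanishes on $\Gamma'$. The image of $\Gamma'$ in $\mathbb Z^L$ thus lies in no coordinate hyperplane, and hence is not covered by these finitely many hyperplanes. Choose $\theta_0\in\Gamma'$ with $\lambda(\theta_0)\neq0$ for all $\lambda\in L$. By (3), if $\theta$ is a large power of $\theta_0$, then $\varphi'=\theta\varphi$ satisfies (a).

Next, let $s_1,\dots,s_q$ represent the orbits of surface type vertices preserved by $\varphi'$. Apply Lemma 5.2 to $\rho_{s_i}(\varphi')$ to get a homeomorphism $p_i$, and let $\sigma_i$ be its extension given by Lemma 3.6. Take $N$ large and such that $\sigma_i^N\in\Gamma'$ for all $i$. Put
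$$\psi=\sigma_1^N\cdots\sigma_q^N\,\varphi'\in\Gamma'\varphi.$$

Then $\psi$ preserves the same orbits of surface type vertices as $\varphi'$, and $\rho_{s_i}(\psi)=[p_i]^N\rho_{s_i}(\varphi')$. So (b) holds. Since $\lambda(\sigma_i)=0$ for all $\lambda\in L$, formula (3) shows that (a) still holds. Lemma 6.1 applies. ∎

**Theorem 6.3.** *Let $G$ be a torsion-free hyperbolic group, freely indecomposable relative to a finitely generated non-abelian subgroup $H$. Let $\varphi_1,\dots,\varphi_m$ represent the right cosets of $\Gamma_1$ in $\Gamma=\operatorname{Aut}_H(G)$.*

1. *Each $P(\varphi_j)$ is the fixed subgroup of an element of $\Gamma$.*
2. *For each $\varphi\in\Gamma$ there are $j$ and $\tau\in\Gamma_0$ with $\tau(P(\varphi_j))\le\operatorname{Fix}(\varphi)$.*

*In particular, $H$ is the fixed subgroup of an automorphism of $G$ if and only if $P(\varphi_j)=H$ for some $j$.*

*Proof.* Propositions 6.2 and 4.3 give $\psi\in\Gamma_1\varphi_j$ and $\tau\in\Gamma_0$ with $\operatorname{Fix}(\psi)=P(\psi)=\tau(P(\varphi_j))$. Then $P(\varphi_j)=\operatorname{Fix}(\tau^{-1}\psi\tau)$, which proves (1).

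Statement (2) follows from Proposition 4.3 and the inclusion $P(\varphi)\le\operatorname{Fix}(\varphi)$. The last assertion follows from (1) and (2), because $H\le P(\varphi_j)$ and $\tau(H)=H$. ∎

## 7. The algorithm

Let $H\le F_n$ be finitely generated, non-abelian, and contained in no proper free factor. Compute generators of $\Gamma=\operatorname{Aut}_H(F_n)$ using Fact 2.1(1).

The algorithm searches for a finite certificate. It never computes the JSJ tree, which is needed only to prove that the search ends. For a group $\Delta$, write $\Delta^2$ for the subgroup generated by all squares.

**Definition 7.1.** A *certificate* consists of finite generating sets of subgroups $U\le F_n$ and $\Delta\le\Gamma$, together with elements $\psi_1,\dots,\psi_m\in\Gamma$, such that:

- (C1) $U$ is $\Gamma$-invariant, and the restrictions to $U$ of the generators of $\Delta$ commute;
- (C2) $\Delta$ is normal in $\Gamma$, and $\Gamma=\bigcup_j\Delta^2\psi_j$;
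- (C3) for each $j$, we have $\operatorname{Fix}(\psi_j)\le U$, and $\tau\psi_j\tau$ fixes $\operatorname{Fix}(\psi_j)$ pointwise for each generator $\tau$ of $\Delta$.

**Lemma 7.2.** *The elements $\psi_j$ of any certificate satisfy the conclusion of Theorem 2.*

*Proof.* Fix $j$. Since $\Delta$ is normal and acts on $U$ through an abelian group, the map
$$\tau\longmapsto(\tau\cdot\psi_j\tau\psi_j^{-1})|_U$$
is a homomorphism on $\Delta$. By (C3), the images of the generators fix $\operatorname{Fix}(\psi_j)$ pointwise. Hence $\tau\psi_j\tau(g)=g$ for all $\tau\in\Delta$ and $g\in\operatorname{Fix}(\psi_j)$.

Given $\varphi\in\Gamma$, write $\varphi=\theta\psi_j$ with $\theta\in\Delta^2$. By (C1), there is $\tau\in\Delta$ with $\theta|_U=\tau^2|_U$. For $g\in\operatorname{Fix}(\psi_j)$ we obtain
$$\varphi(\tau g)=\tau^2\psi_j\tau(g)=\tau(g).\qquad∎$$

**Lemma 7.3.** *A certificate exists, and one can be found algorithmically.*

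*Proof.* Take $U=W$ and $\Delta=\Gamma_0$. The group $\Gamma_0$ is finitely generated, since it has finite index in $\Gamma$. So $\Gamma_0^2$ has finite index in $\Gamma$. By Proposition 6.2, each of its right cosets contains an element $\psi_j$ with $\operatorname{Fix}(\psi_j)=P(\psi_j)$. Conditions (C1) and (C2) follow from Section 3, and (C3) follows from Definition 4.1.

It remains to show that the set of certificates is recursively enumerable. Condition (C1) is decidable by testing generators. So is (C3), by Fact 2.1(2).

Let $\gamma$ range over the generators of $\Gamma$ and their inverses. Condition (C2) is equivalent to $m\geq 1$ together with finitely many memberships:
$$\gamma\tau\gamma^{-1}\in\Delta\ \text{ for each generator }\tau\text{ of }\Delta,\qquad \psi_j\gamma\in\bigcup_i\Delta^2\psi_i\ \text{ for each } j.$$
The sets on the right can be enumerated, and equality of automorphisms is decidable. So each true membership is eventually confirmed. Testing all candidate certificates in parallel therefore finds one. ∎

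*Proof of Theorem 2.* Combine Lemmas 2.4, 7.2 and 7.3. ∎

*Proof of Theorem 1.* Compute the list $\psi_1,\dots,\psi_m$ of Theorem 2. If $H=\operatorname{Fix}(\varphi)$ for an automorphism $\varphi$, then for some $j$ and $\tau$,
$$H\le\operatorname{Fix}(\psi_j)\le\tau^{-1}(H)=H.$$
So it suffices to compute each $\operatorname{Fix}(\psi_j)$ and compare it with $H$.

For endomorphisms, use Fact 2.1(3) and (4) to list the algebraic extensions $R$ of $H$ that are retracts of $F_n$, together with retractions. Run the automorphism algorithm for $H$ in each $R$, and apply Lemma 2.3. ∎

## 8. Examples and further remarks

**Example 8.1.** Let $H=\langle[e_1,e_2],[e_3,e_4]\rangle\le F_4$. The JSJ decomposition consists of $H$ with two one-holed tori attached (see [PS]). Thus $W=H$, and every persistent subgroup equals $H$. By Proposition 6.2, every coset of every finite index subgroup of $\Gamma$ contains an automorphism with fixed subgroup exactly $H$.

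**Example 8.2.** The following computation shows why parity appears. Let $\iota$ be an involution of a free group $B$, and let $p\in B$ with $\iota(p)\ne p$. Put $r=p\,\iota(p)^{-1}$, so that $\iota(r)=r^{-1}$. Define $\varphi_i\in\operatorname{Aut}(B*\langle s\rangle)$ by $\iota$ on $B$ and $s\mapsto sr^i$.

Then $\varphi_{2j}$ fixes $sr^j$, while $\varphi_{2j+1}$ fixes $sr^jp$. No power of the Dehn twist $s\mapsto sr$ removes all fixed elements outside $B$.

**Remark 8.3.** By Lemmas 4.2 and 3.5, $P(\mathrm{id})$ is fixed pointwise by $\Gamma_0$. Hence, in the setting of Theorem 6.3, $H$ is a fixed subgroup whenever it contains every element with finite $\Gamma$-orbit. In a free group these elements form the model-theoretic algebraic closure of $H$ [OV].

**Remark 8.4.** Although Theorem 6.3 holds for torsion-free hyperbolic groups, Theorem 1 does not. The argument follows Baumslag, Miller and Short [BMSh].

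The Rips construction gives a torsion-free hyperbolic group $G$ and a finitely generated non-abelian normal subgroup $N$ such that it is undecidable whether a finite set generates $G/N$. If $\varphi$ fixes $N$ pointwise, then $g^{-1}\varphi(g)$ centralizes $N$ for every $g\in G$, so $\varphi$ is the identity. Therefore a subgroup containing $N$ is a fixed subgroup exactly when it equals $G$, and this is undecidable.

Finally, our search gives no bound on running time. We do not address Ventura's further question [Ve, Problem 4] of whether fixed subgroups can be recognized in polynomial time.
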